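# A short counting proof that compact redistricting plans have many spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Procaccia and Tucker-Foltz proved that the spanning tree distribution on partitions of a planar graph with bounded vertex and face degrees favors partitions with few cut edges. Their proof uses effective resistances, Rayleigh's monotonicity principle and an amortized analysis with a potential function. We give a one-page proof by direct counting. The idea is to put the cut edges back in an order in which each one completes a small face. The proof also improves the constant and removes one of the two hypotheses.

## 1. The theorem

Graphs are finite and may have parallel edges. We write $\tau(G)$ for the number of spanning trees of $G$.

As in [1], a connected plane graph $G$ is **$(k_1,k_2)$-bounded** if:

- neither $G$ nor its dual $G^*$ has a loop;
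- every vertex, except possibly one vertex $v_0$, has degree at most $k_1$;
- every face, except possibly one face $f_0$, has degree at most $k_2$.

An **$m$-partition** $\mathcal P$ divides $V(G)$ into $m$ sets of equal size, called districts, each inducing a connected subgraph. The set of *cut edges*, those joining different districts, is denoted $\partial\mathcal P$. The **spanning tree distribution** on $m$-partitions is given by
$$\Pr[\mathcal P]\ \propto\ \prod_{D\in\mathcal P}\tau(G[D]).$$

We take $m\ge2$, as [1] does implicitly; for $m=1$ there is only one partition. Then $G$ has an edge, so it has at least two vertices and two faces. A vertex or face of degree one would give a loop in $G^*$ or $G$, so $k_1,k_2\ge2$. Put
$$q=\frac{k_1}{k_1-1},\qquad\text{so that}\qquad 1<q\le 2\le k_2 .$$

### Previous work

**Theorem A** (Procaccia and Tucker-Foltz [1, Theorem 3.1]). *Let $\alpha\ge1$ and $\varepsilon>0$, and let*
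$$\lambda=\frac{\log\frac1{2k_2}-\log\alpha}{\log\left(1-\frac1{k_1}\right)}+\varepsilon=\log_q(2k_2\alpha)+\varepsilon .$$
*If two $m$-partitions of a $(k_1,k_2)$-bounded graph satisfy $|\partial\mathcal P_2|\ge\lambda|\partial\mathcal P_1|$ and $|\partial\mathcal P_1|\ge(m-1)/\varepsilon$, then $\Pr[\mathcal P_1]\ge\alpha\Pr[\mathcal P_2]$.*

Independently, Tapp [2] studied subgraphs of the square lattice. If such a graph consists of a simple lattice loop and everything inside it, and has area $A$, he showed that it has between $\mathfrak b^A$ and $4^A$ spanning trees, where $\mathfrak b\approx3.21$. The gap between these bounds is exponential in the area, so they do not give Theorem A even for grids. Later papers, such as [3, 4], cite [1] for the result. I know of no proof of Theorem A other than the original one.

### What is new

The main contribution is the proof in Section 2. It gives the following stronger statement.

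**Theorem 1.** *Any two $m$-partitions of a $(k_1,k_2)$-bounded graph satisfy*
$$\frac{\Pr[\mathcal P_1]}{\Pr[\mathcal P_2]}\ \ge\ \frac{q^{\,|\partial\mathcal P_2|}}{k_2^{\,|\partial\mathcal P_1|}}. \tag{1}$$
*In particular, if $\alpha\ge1$ and $|\partial\mathcal P_2|\ge\log_q(k_2\alpha)\,|\partial\mathcal P_1|$, then $\Pr[\mathcal P_1]\ge\alpha\Pr[\mathcal P_2]$.*

Theorem 1 implies Theorem A, because $\lambda>\log_q(k_2\alpha)$. It replaces $2k_2$ by $k_2$, and it needs neither $\varepsilon$ nor the lower bound on $|\partial\mathcal P_1|$. For grids ($k_1=k_2=4$) and $\alpha=1$, the required ratio of boundary lengths falls from about $7.23$ to about $4.82$.

## 2. The proof

We use two textbook facts about a connected plane graph $G$ (see [5, Chapter 4]). The boundary of a face $f$ is a closed walk of length $\deg f$. Deleting the edges crossed by a cycle of $G^*$ disconnects $G$, by the Jordan curve theorem.

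**Lemma 2.** *Let $G$ be $(k_1,k_2)$-bounded, and let $H$ be a connected graph obtained from $G$ by deleting $t$ edges. Then*
$$q^{\,t}\ \le\ \frac{\tau(G)}{\tau(H)}\ \le\ k_2^{\,t}.$$

**Proof.** The case $t=0$ is trivial. For $t\ge1$, it suffices by induction to find one deleted edge $e$ such that
$$q\ \le\ \frac{\tau(H+e)}{\tau(H)}\ \le\ k_2. \tag{2}$$

*Choosing the edge.* Since $H$ is connected, the duals of the deleted edges form a forest in $G^*$. This forest has at least two leaves, so it has a leaf $f\ne f_0$. The boundary walk of the face $f$ therefore uses just one deleted edge $e=uv$, and uses it once. The rest of that boundary is a $u$–$v$ walk $W$ in $H$ with at most $k_2-1$ edges. As $e$ is not a loop, we may name its ends so that $v\ne v_0$. Then $H$ has at most $k_1-1$ edges at $v$.

*Counting.* Let $\mathcal F$ be the set of spanning forests of $H$ with exactly two components, one containing $u$ and the other containing $v$. The spanning trees of $H+e$ that use $e$ are the graphs $F+e$ with $F\in\mathcal F$, so
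$$\tau(H+e)=\tau(H)+|\mathcal F|.$$

(a) Every $F\in\mathcal F$ is a spanning tree of $H$ minus an edge of $W$, because some edge of $W$ joins the two components of $F$. Hence $|\mathcal F|\le(k_2-1)\,\tau(H)$.

(b) Every spanning tree of $H$ is a member of $\mathcal F$ plus an edge of $H$ at $v$, namely the last edge of the tree's $u$–$v$ path. Hence $\tau(H)\le(k_1-1)\,|\mathcal F|$.

So $\tau(H+e)/\tau(H)=1+|\mathcal F|/\tau(H)$ lies between $1+\frac1{k_1-1}=q$ and $k_2$. This is (2). ∎

**Proof of Theorem 1.** Let $b_i=|\partial\mathcal P_i|$ for $i=1,2$. Since $G$ is connected, we can choose $m-1$ cut edges of $\mathcal P_i$ that link its districts into a tree. Delete the other $b_i-m+1$ cut edges from $G$, and call the result $H_i$. It is connected and the chosen edges are bridges in it, so
$$\tau(H_i)=\prod_{D\in\mathcal P_i}\tau(G[D]).$$
By Lemma 2, and then because $q\le k_2$,
$$\frac{\Pr[\mathcal P_1]}{\Pr[\mathcal P_2]}
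=\frac{\tau(G)/\tau(H_2)}{\tau(G)/\tau(H_1)}
\ \ge\ \frac{q^{\,b_2-m+1}}{k_2^{\,b_1-m+1}}
\ \ge\ \frac{q^{\,b_2}}{k_2^{\,b_1}} .$$
This is (1). If $b_2\ge b_1\log_q(k_2\alpha)$, the right side is at least $\alpha^{b_1}$. That is at least $\alpha$, since $b_1\ge m-1\ge1$. ∎

This completes the proof of Theorems 1 and A.

## 3. Comparison with the original proof

The passage from $\mathcal P_i$ to $H_i$ is taken from [1]. The difference lies in how $\tau(G)/\tau(H)$ is estimated.

The proof in [1] deletes the edges in an arbitrary order, as a partial run of a tree-sampling algorithm. It expresses the effect of each deletion through an effective resistance, using Kirchhoff's theorem, and bounds that resistance using Rayleigh's principle. In an arbitrary order, an edge may lie between two large merged faces when it is deleted. That one step can reduce the number of trees by an unbounded factor. This is the main difficulty in [1]. It is overcome there by placing piles of pebbles on the faces, merging the piles as the faces merge, and amortizing against the product of the pile sizes.

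Choosing a leaf of the dual forest removes this difficulty. Each restored edge completes an original face of degree at most $k_2$, so every step satisfies (2) and there is nothing to amortize. The factor $2$ in Theorem A was the cost of merging piles, which is why it disappears.

The counts (a) and (b) are instances of the standard edge exchange for spanning trees. They give the one-edge estimates of [1, Lemmas 2.3 and 2.4] directly, so electrical networks and the sampling algorithm are not needed either.

Two of the ingredients have precedents in Tapp's work on grids [2]. He builds a grid graph one vertex at a time in reading order, and bounds each growth factor using random walks and Rayleigh's principle. In his Section 7 he also observes that the deleted cut edges form a forest in the dual, and uses this to count faces.

## 4. Further consequences

Nothing in this section is needed for Theorem A.

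**The exponential form.** Let $\rho=|\partial\mathcal P_2|/|\partial\mathcal P_1|$. If $\rho\ge\log_q k_2$, then (1) gives
$$\frac{\Pr[\mathcal P_1]}{\Pr[\mathcal P_2]}\ \ge\ \left(\frac{q^{\rho}}{k_2}\right)^{|\partial\mathcal P_1|}\ \ge\ \frac{q^\rho}{k_2}.$$
The last expression recovers the bound $2^{\Theta(\rho)}$ of [1, Corollary 3.3].

**Balance.** The proof never uses the sizes of the districts. Theorem 1 therefore holds for partitions into $m$ connected districts under any population constraint.

**Sharpness of Lemma 2.** Both bounds are attained for all $k_1,k_2\ge2$ and $t\ge1$. In each example below, $f_0$ is the outer face.

- Take $t$ cycles of length $k_2$, drawn side by side and sharing only the vertex $v_0$. Delete one edge from each. Then $\tau(G)/\tau(H)=k_2^{\,t}$.
- Join $v_0$ to each of $t$ other vertices by $k_1$ parallel edges. Delete one edge from each bundle. Then $\tau(G)/\tau(H)=k_1^t/(k_1-1)^t=q^{\,t}$.

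We do not claim that the threshold in Theorem 1 is optimal.

**Prescribing edges as well as forbidding them.** The potential function in [1, Lemma 3.2] also gives a lower bound for runs that both delete and contract edges. Choosing a leaf replaces it there too, and improves the bases $2k_1$ and $2k_2$ to $k_1$ and $k_2$.

**Proposition 3.** *Let $G$ be $(k_1,k_2)$-bounded. If some spanning tree of $G$ contains the edge set $C$ and avoids the edge set $S$, then at least $k_1^{-|C|}k_2^{-|S|}\,\tau(G)$ spanning trees do.*

**Proof.** Let $N(C)$ be the number of spanning trees of $G-S$ that contain $C$. Lemma 2 gives $N(\emptyset)\ge k_2^{-|S|}\tau(G)$.

If $C\neq\emptyset$, the forest $C$ has a leaf $v\ne v_0$; let $e=uv$ be its edge. Given a spanning tree $T$ of $G-S$ containing $C-e$, let $g$ be the last edge of its $u$–$v$ path (possibly $g=e$). No edge of $C-e$ meets $v$, so $T'=T-g+e$ is a spanning tree of $G-S$ containing $C$. The pair $(T',g)$ determines $T$, and there are at most $k_1$ choices for $g$. Hence $N(C-e)\le k_1N(C)$, and induction on $|C|$ finishes the proof. ∎

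## References

[1] A. D. Procaccia and J. Tucker-Foltz, *Compact redistricting plans have many spanning trees*, Proceedings of the ACM–SIAM Symposium on Discrete Algorithms (SODA), 2022. arXiv:2109.13394. Numbering follows the arXiv version.

[2] K. Tapp, *Spanning tree bounds for grid graphs*, Electronic Journal of Combinatorics 31(1) (2024), P1.26. arXiv:2109.05987. Numbering follows the arXiv version.

[3] H. Chen, K. Munagala and G. S. Sankar, *Balanced spanning tree distributions have separation fairness*, arXiv:2509.15137, 2025.

[4] S. Dhakal, L. Nguyen and Y. Wu, *Balanced spanning trees for triangular strip lattices*, arXiv:2609.08222, 2026.

[5] R. Diestel, *Graph Theory*, 5th edition, Springer, 2017.
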